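# A short proof of Torres's theorem on exotic 2-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torres found infinitely many topologically isotopic, smoothly inequivalent 2-spheres in $2\mathbb{CP}^2\#4\overline{\mathbb{CP}}{}^2$ whose complements have fundamental group $\mathbb Z/p$. We give a short proof that uses no Kirby diagrams, no classification theorem with nontrivial fundamental group, and no previously constructed exotic manifold.

## 1. Introduction

Put $R=\mathbb{CP}^2\#3\overline{\mathbb{CP}}{}^2$ and $X=2\mathbb{CP}^2\#4\overline{\mathbb{CP}}{}^2\cong R\#(S^2\times S^2)$.

**Theorem.** *Let $p\ge1$, and let $G$ be the fundamental group of $p$-surgery on a knot $J\subset S^3$. There are smoothly embedded 2-spheres $S_n\subset X$, $n\in\mathbb Z$, such that:*

1. *any two are topologically ambient isotopic;*
2. *the pairs $(X,S_n)$ and $(X,S_{n'})$ are diffeomorphic if and only if $n=n'$;*
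3. *$\pi_1(X\setminus S_n)\cong G$;*
4. *$[S_n]\ne0$ in $H_2(X;\mathbb Z)$;*
5. *surgery on the $S_n$ gives pairwise homeomorphic, pairwise non-diffeomorphic closed 4-manifolds with fundamental group $G$.*

For the unknot, $G=\mathbb Z/p$ and this is Theorem A of Torres [To]. For the right-handed trefoil and $p=1$, it gives the binary icosahedral case of his Corollary C, with isotopy in place of equivalence.

**Known proofs.** Torres gives two proofs, and I know of no others. Both start from the exotic copies of $R$ that Fintushel and Stern obtain by surgery on $R$ itself [FS1, FS2]. That work uses pinwheel decompositions, Kirby calculus, and a fundamental group calculation of Baldridge and Kirk [BK], recently reworked in [Ki].

His first proof changes a surgery coefficient in their construction. His second, shorter proof takes connected sums with a rational homology sphere, using [BS], [KMT] and [Sa]. Both obtain the isotopy from the classification of spheres with cyclic group by Lee–Wilczyński and Hambleton–Kreck [LW, HK]. Benyahia [Be] treats arbitrary groups, in larger ambient manifolds.

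**What is new.** The contribution is the proof, which is simpler in two independent ways.

- *The deduction* (§3). Given the exotic manifolds, one torus surgery in $S^4$ produces the sphere, identifies its ambient manifold, and controls the Seiberg–Witten invariants. None of [LW], [HK], [KMT] or [Sa] is needed. A reader who takes the exotic manifolds from the literature, as Torres does, can stop there.
- *The exotic manifolds* (§4). We replace discs by punctured tori in a neighbourhood of a triangle of spheres in $R$. The complement of the triangle is simply connected. As a result, one short calculation proves simple connectivity for all surgery coefficients at once. The standard manifold is then recognized by regrouping product pieces.

**Credit.** Summing with a rational homology sphere is Torres's idea. As in his second proof, the manifolds in (5) are connected sums. Combining the theorems of Wall and Perron–Quinn is a known device [AKMR, Be]. Lemma 1 is the round handle argument of Baykur–Sunukjian [BS]. Section 4 recasts the reverse engineering of [FPS] and the handle trading of [FS1], and its commutator cancellation is of the kind used in [BK].

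## 2. Tools

Manifolds are smooth and oriented. Suppose $\partial W=T^3$ and $\gamma\in H_1(\partial W)$ is primitive. Write $W(\gamma)=W\cup(T^2\times D^2)$ for the filling in which $\gamma$ bounds the disc. We call this *killing* $\gamma$. The Euler characteristic $\chi$ and signature $\sigma$ do not depend on $\gamma$.

We use Seiberg–Witten invariants only when $\chi=6$ and $\sigma=-2$, so that $b^+=1+b_1$. If $b_1=0$, then $b^-=3$, and $SW$ denotes the small-perturbation invariant, which is independent of the metric. The finite number
$$m(Y)=\max_{\mathfrak s}|SW_Y(\mathfrak s)|$$
is a diffeomorphism invariant. We quote the following general results.

**(T1) Circle surgery** [GS, §5.2]. Surgery on a circle in a simply connected 4-manifold $Y$ gives $Y\#E$, where $E$ is an $S^2$-bundle over $S^2$. If $Y$ is not spin, then $Y\#E\cong Y\#(S^2\times S^2)$.

**(T2) Simply connected topology.** A closed simply connected smooth 4-manifold with $\chi=6$ and $\sigma=-2$ is homeomorphic to $R$, by a homeomorphism matching prescribed oriented coordinate balls [FQ]. Every isometry of $H_2(X)$ is induced by a diffeomorphism [Wa]. A homeomorphism of $X$ acting trivially on $H_2(X)$ is topologically isotopic to the identity [Pe, Qu, GGHKP].

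**(T3) Gluing.** The invariant $SW$ vanishes on a connected sum of two manifolds with $b^+>0$ [Ni, §4.6].

Let $W$ be the exterior of a nullhomologous torus, and let $\mu,\lambda$ be part of a basis of $H_1(\partial W)$. Fix a spin$^c$ structure on $W$ whose $c_1$ vanishes on $\partial W$. Its extensions to $W(\gamma)$ differ by multiples of the dual of the core torus. Let $\Phi(\gamma)$ be the sum of their Seiberg–Witten invariants. Then, with compatible homology orientations,
$$\Phi(\lambda+n\mu)=\Phi(\lambda)+n\,\Phi(\mu).$$
This is the Morgan–Mrowka–Szabó formula [MMS]. See [FS1, §2] and [FS2, §3] for its use with $b^+=1$.

**(T4) Symplectic manifolds.** Let $L$ be a Lagrangian torus with meridian $\mu$, and let $\lambda$ be the Lagrangian push-off of an essential simple curve on $L$. Killing $\mu+\lambda$ gives a symplectic manifold, with the form unchanged away from $L$ [ADK].

On a closed symplectic $(Y,\omega)$ with $b^+>1$, the canonical spin$^c$ structure has $SW(\mathfrak s_\omega)=\pm1$. Moreover, $SW(\mathfrak s_\omega+e)=0$ if $e\ne0$ and $e\cdot[\omega]=0$ [Ta].

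We also use one elementary lemma twice.

**Lemma 1.** *If $\gamma_0,\gamma_1$ are part of a basis of $H_1(\partial W)$, then $W(\gamma_0)$ and $W(\gamma_1)$ become diffeomorphic after surgery on one circle in each.*

*Proof.* Write $\partial W=S^1\times T^2$, with $\gamma_0,\gamma_1$ a basis of $H_1(T^2)$. The two fillings differ by $S^1$ times an integral Dehn surgery. So they are joined by a cobordism obtained by attaching $S^1\times h$, where $h$ is a 4-dimensional 2-handle. Cutting $S^1$ into two arcs splits $S^1\times h$ into a 5-dimensional 2-handle and a 3-handle. The level between these handles is obtained from either end by surgery on a circle. ∎

## 3. Proof of the theorem

The following statement is known from [FS2] and [BS]. We prove it directly in §4.

**Proposition.** *There are closed simply connected 4-manifolds $Z_n$, $n\ge1$, with $Z_n\#(S^2\times S^2)\cong X$ and $m(Z_n)\to\infty$.*

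**One sphere.** Write $S^4=(S^1\times B^3)\cup(D^2\times S^2)$. Place $J$ in $B^3$, with meridian $\mu$ and Seifert longitude $\lambda$. Let $N_q$ be the result of surgery on the torus $S^1\times J$ killing $\lambda+q\mu$. This replaces $B^3$ by the punctured $q$-surgery on $J$.

By van Kampen's theorem, $\pi_1N_p=G$ and $b_1(N_0)=1$. Both manifolds have $\chi=2$ and $\sigma=0$. Hence $H^2(N_p)\cong\mathbb Z/p$ and $b^+(N_0)=1$.

Apply Lemma 1 to $\mu$ and $\lambda+p\mu$, and apply (T1) to $S^4$. We find that surgery on some circle in $N_p$ gives an $S^2$-bundle $E$ over $S^2$. Let $S\subset E$ be the belt sphere. Surgery on $S$ returns $N_p$. Also $\pi_1(E\setminus S)=G$, because deleting a circle from $N_p$ does not change $\pi_1$.

**The family.** Identify $X$ with $R\#E$, taking all connected sums away from $S$. The manifold $Z_n$ has signature $-2$, so it is not spin. The Proposition and (T1) therefore give diffeomorphisms $\phi_n:Z_n\#E\to X$.

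By (T2), there are homeomorphisms $h_n:R\#E\to Z_n\#E$ that are the identity on the $E$ summand. Again by (T2), we can compose $\phi_n$ with a diffeomorphism of $X$ so that $\phi_nh_n$ acts trivially on $H_2(X)$. It is then isotopic to the identity. Define
$$S_n=\phi_n(S)=\phi_nh_n(S).$$
The first expression shows that $S_n$ is smooth and satisfies (3). The second proves (1). The complement of a nullhomologous sphere in $X$ has $H_1=\mathbb Z$, whereas $G$ has abelianization $\mathbb Z/p$. This proves (4).

**Distinguishing the spheres.** Surgery on $S_n$ gives $Z_n\#N_p$, which is homeomorphic to $R\#N_p$ and has fundamental group $G$.

Choose $\mathfrak s$ with $|SW_{Z_n}(\mathfrak s)|=m(Z_n)$. Apply (T3) to its restriction to the exterior of $S^1\times J$ in $Z_n\#S^4$. The filling that kills $\lambda$ is $Z_n\#N_0$, so $\Phi(\lambda)=0$. Therefore
$$|\Phi(\lambda+p\mu)|=p\,|\Phi(\mu)|=p\,m(Z_n).$$
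The sum $\Phi(\lambda+p\mu)$ has at most $|H^2(N_p)|=p$ terms, so
$$m(Z_n\#N_p)\ge m(Z_n)\longrightarrow\infty.$$
Pass to a subsequence on which the numbers $m(Z_n\#N_p)$ are distinct, and reindex it by $\mathbb Z$. This proves (5). A diffeomorphism of pairs induces a diffeomorphism of the surgered manifolds, so (2) follows. ∎

## 4. Proof of the Proposition

We construct simply connected manifolds $Z(\mathbf k)$ indexed by $\mathbf k\in\mathbb Z^6$. The manifold at the origin is $R$, neighbours in the lattice agree after one stabilization, and $m$ is unbounded along a line.

### The construction

Obtain $R$ by blowing up one general point on each coordinate line of $\mathbb{CP}^2$. The proper transforms form a triangle of spheres of square zero. Its exterior $K$ is **simply connected**: the three meridians normally generate $\pi_1K$, and each bounds a disc in an exceptional sphere.

For a surface $\Sigma$ with one boundary circle, let $\widehat\Sigma=\Sigma_-\cup A\cup\Sigma_+$ consist of two copies of $\Sigma$ joined by an annulus. Take three copies $P_i$ of $\Sigma\times\widehat\Sigma$, indexed by $i\in\mathbb Z/3$. Form $P(\Sigma)$ by the identifications
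$$(x,y)\in\Sigma\times\Sigma_+\subset P_i\quad\sim\quad(y,x)\in\Sigma\times\Sigma_-\subset P_{i+1}.$$
For a disc $D$, this is the plumbing neighbourhood of the triangle, so $R=K\cup P(D)$. The boundary of $P(\Sigma)$ consists of three copies of $\partial\Sigma\times A$, and does not depend on $\Sigma$. For a punctured torus $F$ we can therefore set
$$M=K\cup P(F).$$

To fix coordinates, let $T=\mathbb R^2/\mathbb Z^2$, with coordinates $(s,t)$ and origin $o$. Take $F=T\setminus\operatorname{int}\Delta$, where $\Delta\subset(-\frac13,0)^2$ is a round disc. Consider the circles
$$a=\{t=0\},\quad \alpha=\{t=\tfrac13\},\quad \alpha'=\{t=-\tfrac13\},\qquad b=\{s=0\},\quad \beta=\{s=\tfrac13\}.$$
Each block $B_i=F\times F_+\subset P_i$ contains two disjoint tori, each with a chosen curve:
$$L_i=\beta\times\alpha,\quad\lambda_i=\beta\times\mathrm{pt};\qquad L_i'=\alpha\times\alpha',\quad\lambda_i'=\alpha\times\mathrm{pt}.$$
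Push the curves off using the product framings, and let $\mu_i,\mu_i'$ be the meridians. For $\mathbf k=(k_1,k_2,k_3,k_1',k_2',k_3')$, let $Z(\mathbf k)$ be obtained from $M$ by the six surgeries killing $\lambda_i+k_i\mu_i$ and $\lambda_i'+k_i'\mu_i'$.

### Three properties

**Lemma 2.** *Every $Z(\mathbf k)$ is simply connected.*

*Proof.* Let $\tau$ be the shortest segment from $o$ to $\Delta$. Join $(o,o)\in B_i$ to $K$ by the diagonal of $\tau\times\tau$. The union of $K$ and these three arcs is simply connected, and serves as base point.

Let $a_i,b_i$ be the loops $a\times o$ and $b\times o$ in $B_i$. Sliding along $\tau$ and across $A$ shows that $o\times a$ and $o\times b$ in $B_i$ represent $a_{i+1}$ and $b_{i+1}$. These slides miss the tori. By van Kampen's theorem, the $a_i,b_i$ generate $\pi_1M$. Together with the six meridians, they therefore normally generate $\pi_1Z(\mathbf k)$.

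Three observations in $B_i$ give relations in this group.

(i) The product $F\times a$ misses both tori. So $a_{i+1}$ commutes with $a_i$ and $b_i$.

(ii) The torus $a\times b$ misses $L_i'$ and meets $L_i$ transversely once. Base $\mu_i$ and $\lambda_i$ along the path $((r,0),(0,r))$, $0\le r<\frac13$, in this torus. Then $\mu_i$ is a word in $a_i,b_{i+1}$ and is conjugate to $[a_i,b_{i+1}]^{\pm1}$. The circles $\{s=r\}\times\{(0,r)\}$ miss both tori and show that $\lambda_i=b_i$. The surgery thus makes $b_i$ a power of $\mu_i$.

(iii) The torus $b\times b$ misses $L_i$ and meets $L_i'$ transversely once. So $\mu_i'$ is conjugate to $[b_i,b_{i+1}]^{\pm1}$. The curve $\lambda_i'$ is freely homotopic to $\alpha\times o$ through the circles $\alpha\times\{(0,r)\}$, $-\frac13<r\le0$, and then to $a_i$ inside $F\times o$. The surgery thus makes $a_i$ conjugate to a power of $\mu_i'$.

By (i), $a_i$ commutes with $a_{i+1}$ and with $b_{i-1}=b_{i+2}$. By (ii), $b_{i+1}$ is a word in these two elements. Hence $[a_i,b_{i+1}]=1$ for all $i$. Now (ii) gives $\mu_i=b_i=1$, and then (iii) gives $\mu_i'=a_i=1$. ∎

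**Lemma 3.** *$Z(\mathbf 0)$ is diffeomorphic to $R$.*

*Proof.* Cap off $A\cup F_+$ with a disc $D_-$, and identify the result with $T$, so that $\Delta=D_-\cup A$. Let $Q$ be obtained from $F\times T$ by the two surgeries killing $\lambda_i$ and $\lambda_i'$. We first find a diffeomorphism
$$\psi:Q\to D\times T,\quad\text{the identity near the boundary, with }\ \psi(F\times D_-)\subset D\times\operatorname{int}\Delta.$$

The manifold $Q$ is the product of the $s$-circle of $T$ with a 3-manifold. The latter is obtained from $F\times S^1$ by fibre-framed surgery on $\beta\times\{\frac13\}$ and $\alpha\times\{-\frac13\}$. These surgeries compress the two fibres to discs. The discs cut the 3-manifold into two pieces, each of which is $F\times I$ with a 2-handle attached along $\alpha$ at one end and along $\beta$ at the other.

Since $\alpha$ and $\beta$ meet once, the 2-handles cancel the two 1-handles of $F\times I$. Each piece is thus a ball. Identify each with $D\times I$, compatibly on the two discs and by the identity near $\partial F\times I$. This gives $\psi$, with $\psi(F\times D_-)\subset D\times(-\frac13,\frac13)^2$. Finally, shrink this compact image into $D\times\operatorname{int}\Delta$ by an isotopy of $T$ fixing $D_-$, tapered to the identity in a collar of $\partial D$.

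Now $Z(\mathbf 0)$ is the union of $K$ and three surgered copies of $F\times(A\cup F_+)$. The map $\psi$ identifies the $i$th copy with
$$V_i\cup(D\times F_+)_i,\qquad\text{where }V_i=(D\times\Delta)\setminus\psi(F\times\operatorname{int}D_-).$$
By the definition of $P(F)$, the face $\partial D\times F_+$ of $(D\times F_+)_i$ is glued to the face $\psi(F\times\partial D_-)$ of $V_{i+1}$ by $(x,y)\mapsto\psi(y,x)$. The same formula extends over $(D\times F_+)_i$. This piece therefore exactly fills the hole in $V_{i+1}$:
$$V_{i+1}\cup(D\times F_+)_i=D\times\Delta.$$

After this regrouping, $Z(\mathbf 0)$ consists of $K$ and three copies of $D\times(D_-\cup A)$. Each is attached to $K$ along $\partial D\times A$ as before. The face $D\times\partial\Delta$ of each copy is glued to the face $\partial D\times D_-$ of the next by interchanging the factors. This is precisely $K\cup P(D)=R$. The identifications are smooth at the corners because $\psi$ is the identity near the boundary. ∎

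**Lemma 4.** *$M$ has a symplectic form for which the six tori are Lagrangian and the product framings are the Lagrangian framings.*

*Proof.* We adapt Thurston's construction [Th]. Take a Kähler form $\omega$ on $R$, and take the plumbing thin enough that all the spheres $\{x\}\times\widehat D$ are symplectic. Let $F_0$ be $F$ minus a thin half-open collar of its boundary.

Choose a smooth map $F\to D$ that is the identity near the boundary, sends $F_0$ to $0$, and maps $F\setminus F_0$ diffeomorphically onto $D\setminus\{0\}$. It induces a map $c:M\to R$. Choose a 2-form $\eta\ge0$ on $F$ that is positive on $F_0$ and zero near $\partial F$. Let $\eta_i$ be its pullback from the first factor of $P_i$, extended by zero.

The closed form $\Omega=c^*\omega+\eta_1+\eta_2+\eta_3$ satisfies
$$\Omega^2=c^*\omega^2+2\sum_i c^*\omega\wedge\eta_i+2\sum_{i<j}\eta_i\wedge\eta_j,$$
and every term is nonnegative. A point of $M$ lies in zero, one or two of the sets $F_0\times\widehat F\subset P_i$. In these cases a term of the first, second or third kind, respectively, is positive. So $\Omega$ is symplectic.

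On $F_0\times F_0\subset B_i$ we have $\Omega=\eta\oplus\eta$. Products of curves there, including our tori and their product push-offs, are Lagrangian. ∎

### Conclusion

By Lemmas 2 and 3, every $Z(\mathbf k)$ is simply connected with $\chi=6$ and $\sigma=-2$. In particular it is not spin. By Lemma 1 and (T1), changing one coordinate of $\mathbf k$ by $1$ does not change $Z(\mathbf k)\#(S^2\times S^2)$. Hence
$$Z(\mathbf k)\#(S^2\times S^2)\cong Z(\mathbf 0)\#(S^2\times S^2)\cong X.$$

Put $Z_n=Z(1,1,1,1,1,n)$. Let $W$ be the exterior of $L=L_3'$ after the first five surgeries, and write $\lambda=\lambda_3'$ and $\mu=\mu_3'$. Then $Z_n=W(\lambda+n\mu)$. By Lemma 4 and (T4), $W(\mu)$ is symplectic and $L\subset W(\mu)$ is Lagrangian.

The closed hypersurface $\beta\times\widehat F\subset P_3$ has intersection number $\pm1$ with $\lambda$. It has intersection number $0$ with all the meridians and with the other five surgery curves. So $\lambda$ has infinite order in $H_1(W(\mu))$. This has two consequences:

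- $b^+(W(\mu))=1+b_1(W(\mu))\ge2$.
- The core torus of $Z_n$ is nullhomologous, because its meridian $\lambda+n\mu$ has infinite order in $H_1(W)$.

Apply (T3) to the restriction to $W$ of the canonical spin$^c$ structure of $W(\mu)$. Its $c_1$ vanishes near $L$, since $L$ is a Lagrangian torus. As $L$ has zero symplectic area, (T4) gives $\Phi(\mu)=\pm1$. The sum $\Phi(\lambda+n\mu)$ has at most one term, since the core torus is nullhomologous. Therefore
$$m(Z_n)\ge|\Phi(\lambda+n\mu)|\ge n-|\Phi(\lambda)|\longrightarrow\infty.$$
This proves the Proposition and completes the proof of the Theorem. ∎
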